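# Rapid Raisonnier filters and null-additive sets: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dialiatsis and Khomskii proved that the Raisonnier filter of a set $X\subseteq 2^\omega$ is rapid if and only if $X$ is null-additive. Their proof quotes Shelah's characterization of null-additive sets and Raisonnier's rapidity argument. We prove the full theorem, including both quoted results, in about a page, using the Borel–Cantelli lemma and the Baire category theorem. The simplified argument treats each scale separately. As a result it extends to all locally compact Polish groups, which answers a question of Zindulka.

## 1. The theorem and its previous proofs

Give $2^\omega$ the coin-tossing measure $\mu$ and coordinatewise addition modulo 2. A set $X$ is *null-additive* if $X+N$ is null for every null set $N$. We write $Y{\restriction}I=\{y{\restriction}I:y\in Y\}$ and identify $m$ with $\{0,\dots,m-1\}$. "Almost all $n$" means all but finitely many $n$.

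For a set $Y$ of binary sequences with a common domain, put
$$H(Y)=\bigl\{\min\{i:x(i)\ne y(i)\}\ :\ x,y\in Y,\ x\ne y\bigr\}.$$
The *Raisonnier filter* $\mathcal F_X$ consists of those $a\subseteq\omega$ for which $X$ is covered by countably many sets $Y$ with $H(Y)\subseteq a$. A filter, proper or not, is *rapid* if for every increasing $f\in\omega^\omega$ it has a member $a$ with $|a\cap f(n)|\le n$ for all $n$.

A *partition* is a strictly increasing $d\in\omega^\omega$ with $d(0)=0$. Its intervals are $I_n=[d(n),d(n+1))$. Let $\operatorname{nat}(s)$ be the number whose binary digits are $s$.

**Theorem 1** ([DK, Theorem 5.11]). *For $X\subseteq2^\omega$, the following are equivalent.*

1. *$\mathcal F_X$ is rapid.*
2. *For every partition there are $B(n)\subseteq 2^{I_n}$ with $|B(n)|\le n$ such that each $x\in X$ satisfies $x{\restriction}I_n\in B(n)$ for almost all $n$.*
3. *For every partition there are $S(n)\subseteq\omega$ with $|S(n)|\le n$ such that each $x\in X$ satisfies $\operatorname{nat}(x{\restriction}I_n)\in S(n)$ for almost all $n$.*
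4. *$X$ is null-additive.*

The sequences $B$ and $S$ are called *slaloms*.

### Previous proofs

Conditions (2) and (3) differ only in notation. The known proof of the rest consists of four implications.

- Both directions of (2)⇔(4) are Shelah's theorem [Sh, Theorem 13], whose textbook version is [BJ, Theorem 2.7.18]. It is quoted without proof in [DK], and also in the more recent papers [Zi] and [CMR].
- For (2)⇒(1), [DK] quotes Raisonnier's argument [Ra] from [BJ, pp. 474–475]. This gives the bound $n^5$, which a separate lemma converts to rapidity.
- The implication (1)⇒(2) is proved in [DK] by constructing countably many narrow slaloms and merging them.

The main difficulty is (4)⇒(2). Shelah builds a tree of positive measure level by level. The levels come from a probabilistic construction that uses graph colouring, a Chernoff bound and the central limit theorem [Sh, Lemmas 14–17]. He closes the set of branches under finite changes, covers $X$ by countably many narrow trees, and merges those trees.

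### What is new

Section 2 is a complete proof of Theorem 1, with two simplifications.

- **One cycle replaces two equivalences.** We prove (4)⇒(2)⇒(1)⇒(4). No separate proof of (1)⇒(2) or (2)⇒(4) is needed, and neither is a lemma on changing bounds.
- **The hard implication is done one scale at a time.** A null set supplies at most $2^n$ test sets at scale $n$. The slalom simply records which translates of one clopen set miss a test set. The clopen sets at different scales need not be related in any way. We construct no tree, impose no growth condition on the partition, and do not use finite changes or decompose $X$.

The elementary ingredients are classical:

- The Baire argument in Lemma 2 goes back to [Ba84] and [RS]; compare [Sh, Lemmas 7–9].
- The clopen set in Lemma 3 comes from [Sh, Lemma 10], where it is used to prove meagre-additivity. As I recall, such sets also appear in [BJ] and [Pa96]. I claim no novelty for them.
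- The set $a$ in (2)⇒(1) follows Raisonnier's idea.
- The covering argument in (1)⇒(4) is of the kind used in [Ba03, Lemmas 4–5].

The last two sections are applications and are not needed for Theorem 1. Section 3 derives the converse to Raisonnier's theorem [DK, Theorem 6.2] without Bartoszyński's slalom theorem. Section 4 proves a new result: in every locally compact Polish group, null-additive sets have strict measure zero.

## 2. Proof of Theorem 1

As usual, $\limsup_n O_n$ is the set of points that lie in infinitely many $O_n$. One set *misses* another if they are disjoint.

**Lemma 2.** *Let $Z$ be null. There are families $\mathcal P_n$, each consisting of at most $2^n$ closed sets of measure $>2^{-n}$, with the following property. If the sets $O_n$ are open and $\limsup_n O_n\subseteq Z$, then for almost all $n$ the set $O_n$ misses some member of $\mathcal P_n$.*

*Proof.* Take a compact set $K$ of positive measure that misses $Z$. Remove from $K$ every basic open set that meets it in a null set. The nonempty traces $K_0,K_1,\dots$ of basic open sets on $K$ now have positive measure. Put
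$$\mathcal P_n=\{K_j: j<2^n,\ \mu(K_j)>2^{-n}\}.$$
If $\limsup_n O_n\subseteq Z$, the closed sets $K\setminus\bigcup_{n\ge i}O_n$, for $i\in\omega$, cover $K$. By Baire's theorem one of them contains some $K_j$, and $K_j\in\mathcal P_n$ for almost all $n$. ∎

**Lemma 3.** *For all $m,n$ there is a clopen set $A$ of measure $2^{-n}$ such that, for every closed $P$ with $\mu(P)>2^{-n}$,*
$$\bigl|\{x{\restriction}m : x+A\text{ misses }P\}\bigr|\le4^n.$$

*Proof.* Choose disjoint $n$-element sets $J_s\subseteq\omega\setminus m$, one for each binary string $s$ of length $m$. Let
$$A=\{y: y\text{ vanishes on }J_{y{\restriction}m}\}.$$
Conditional on $y{\restriction}m=t$, the event $y\in x+A$ says that $y$ agrees with $x$ on $J_{t+(x{\restriction}m)}$. It has probability $2^{-n}$. For $k$ points $x$ with distinct restrictions to $m$, these events involve disjoint coordinates and so are independent. Hence, if all $k$ translates miss $P$, then
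$$2^{-n}<\mu(P)\le(1-2^{-n})^k\le e^{-k2^{-n}}.$$
This gives $k\le n2^n\le4^n$. ∎

**(4)⇒(2).** Given a partition $d$, let $A_n$ be the set from Lemma 3 for $n$ and $m_n=d(8^{n+1})$. By Borel–Cantelli, $N=\limsup_n A_n$ is null. Apply Lemma 2 to the null set $Z=X+N$, and put
$$Y_n=\{x: x+A_n\text{ misses some member of }\mathcal P_n\}.$$
For $x\in X$ we have $\limsup_n(x+A_n)=x+N\subseteq Z$, so $x\in Y_n$ for almost all $n$. By Lemma 3, $|Y_n{\restriction}m_n|\le2^n4^n=8^n$. Define $B(0)=\varnothing$ and
$$B(k)=Y_n{\restriction}I_k\qquad(8^n\le k<8^{n+1}).$$
Since $I_k\subseteq m_n$, we have $|B(k)|\le8^n\le k$. So $B$ witnesses (2).

**(2)⇒(1).** Given an increasing $f$, take a partition with $d(n+1)\ge f((n+1)^2)$, and take $B$ as in (2). Put
$$a=\bigcup_n H(B(n)).$$
We have $H(B(n))\subseteq I_n$. Also $|H(B(n))|\le n$, because a finite binary tree has no more branching nodes than leaves. So for $n^2\le k<(n+1)^2$,
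$$|a\cap f(k)|\le|a\cap d(n+1)|\le0+1+\dots+n\le n^2\le k.$$

It remains to see that $a\in\mathcal F_X$. The countably many sets
$$\{x: x{\restriction}d(j)=t,\text{ and }x{\restriction}I_n\in B(n)\text{ for all }n\ge j\},$$
where $j\in\omega$ and $t$ has length $d(j)$, cover $X$. Two distinct members of one such set first differ in some $I_n$ with $n\ge j$. They therefore first differ at a point of $H(B(n))\subseteq a$.

**(1)⇒(4).** Let $N$ be null. There are clopen sets $C_n$ with
$$\mu(C_n)\le4^{-n}\quad\text{and}\quad N\subseteq\limsup_n C_n.\tag{$*$}$$
Indeed, take a sequence of cylinders of total measure at most 1 that covers each point of $N$ infinitely often. Cut it into consecutive finite batches so that the terms from batch $n$ onward have total measure at most $4^{-n}$. Let $C_n$ be the union of batch $n$.

Choose an increasing $f$ such that $C_n$ depends only on the coordinates below $f(n)$. Take $a\in\mathcal F_X$ with $|a\cap f(n)|\le n$ for all $n$, and cover $X$ by countably many sets $Y$ with $H(Y)\subseteq a$. Distinct members of $Y{\restriction}f(n)$ differ on $a\cap f(n)$, so
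$$|Y{\restriction}f(n)|\le2^n.\tag{$**$}$$
Thus $Y+C_n$ is a union of at most $2^n$ translates of $C_n$, and has measure at most $2^{-n}$. By Borel–Cantelli, $Y+N\subseteq\limsup_n(Y+C_n)$ is null. Hence $X+N$ is null.

**(2)⇔(3).** The map $\operatorname{nat}$ is injective on $2^{I_n}$. Pass between $B(n)$ and $S(n)$ by taking images and preimages.

This completes the proof of Theorem 1. ∎

## 3. The converse to Raisonnier's theorem

For a real $r$, put $X_r=2^\omega\cap L[r]$, and let $Z_r$ be the union of all null Borel sets coded in $L[r]$. Like [DK], we use Solovay's characterization [BJ, Theorem 9.3.1]: all $\boldsymbol\Sigma^1_2$ sets are Lebesgue measurable if and only if every $Z_r$ is null.

**Corollary 4** ([DK, Theorem 6.2]). *All $\boldsymbol\Sigma^1_2$ sets are Lebesgue measurable if and only if, for every real $r$, the filter $\mathcal F_{X_r}$ is rapid and some real dominates $\omega^\omega\cap L[r]$.*

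*Proof.* Suppose that every $Z_r$ is null. If $N$ is a null Borel set with code $c$, then $X_r+N\subseteq Z_{r\oplus c}$. So $X_r$ is null-additive and $\mathcal F_{X_r}$ is rapid.

For domination, apply Lemma 2 to $Z_r$, and let $E_{n,k}$ be the set of sequences that vanish on $[kn,(k+1)n)$. For fixed $n$ these events are independent and have measure $2^{-n}$. So there are only finitely many $k$ for which $E_{n,k}$ misses a member of $\mathcal P_n$. Let $f(n)$ exceed all such $k$. If $g\in\omega^\omega\cap L[r]$, then $\limsup_nE_{n,g(n)}\subseteq Z_r$, so $g(n)<f(n)$ for almost all $n$.

Conversely, fix $r$ and an increasing $f$ that eventually exceeds each $g\in\omega^\omega\cap L[r]$. Let $(C_{n,k})_{k\in\omega}$ list the clopen sets of measure at most $4^{-n}$, each infinitely often, recursively in $n$ and $k$. Apply $(*)$ in $L[r]$. Nullity and inclusion of coded Borel sets are absolute, so $Z_r$ is covered by the sets $\limsup_nC_{n,g(n)}$ with $g\in L[r]$ strictly increasing.

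For such $g$, let $x_g\in X_r$ be the characteristic function of its range. By rapidity, $X_r$ is covered by countably many sets $Y$ satisfying $(**)$. If $g(n)<f(n)$, then $g(n)$ can be read from $x_g{\restriction}f(n)$. Therefore
$$S_Y(n)=\{g(n):x_g\in Y,\ g(n)<f(n)\}$$
has at most $2^n$ elements. By Borel–Cantelli,
$$Z_r\subseteq\bigcup_Y\ \limsup_n\bigcup_{k\in S_Y(n)}C_{n,k}$$
is null. ∎

## 4. The same argument in locally compact groups

Let $G$ be a locally compact Polish group with left Haar measure $\mu$. A set $X\subseteq G$ is *null-additive* if $XN$ is null for every null $N$. It has *strict measure zero* if, for every sequence $(U_i)$ of neighbourhoods of the identity, there are $F_i\subseteq G$ with $|F_i|\le i$ such that each $x\in X$ lies in $F_iU_i$ for almost all $i$. This is one of the equivalent definitions in [Zi, §6].

Zindulka proved that strict measure zero implies null-additivity in every such group. He obtained the converse for $2^\omega$, Euclidean spaces and finite-dimensional tori, and asked whether it holds in general [Zi, §1].

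**Theorem 5.** *Every null-additive subset of a locally compact Polish group has strict measure zero.*

If $G$ is discrete, it is countable and the theorem is trivial. So assume that $G$ is not discrete, in which case $\mu$ is atomless. Lemma 2 holds in $G$ with the same proof, and all members of the families $\mathcal P_n$ lie in one compact set $K$. Only Lemma 3 needs a replacement.

**Lemma 6.** *For every compact $W\subseteq G$ and $\varepsilon>0$ there is an integer $k$ with the following property. For every neighbourhood $U$ of the identity there is an open set $A$ with $\mu(A)<\varepsilon$ such that, for every closed $P\subseteq W$ with $\mu(P)>\varepsilon$, the set*
$$\{x\in W:xA\text{ misses }P\}$$
*is covered by $k$ left translates of $U$.*

*Proof.* Put $D=W^{-1}W$. Choose $p\in(0,1)$ with $p\mu(D)<\varepsilon$, and an integer $k\ge2/p^2$.

Given $U$, use compactness to partition $D$ into Borel sets $D_1,\dots,D_r$ with $D_iD_i^{-1}\subseteq U$. Put $\eta=p^2\varepsilon/(2r^2)$. We work in the real Hilbert space $L^2(\mu)$, on which $G$ acts isometrically by $(zh)(y)=h(z^{-1}y)$.

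We choose successively Borel sets $E_i\subseteq D_i$ with $\mu(E_i)=p\mu(D_i)$ such that the functions $g_i=1_{E_i}-p1_{D_i}$ satisfy
$$|\langle g_i,zg_j\rangle|\le\eta\qquad(j<i,\ z\in D).\tag{$\dagger$}$$
At step $i$, the set $\{zg_j:j<i,\ z\in D\}$ is compact in $L^2$, by continuity of translation. Take finitely many simple functions that approximate each of its members to within $\eta/\sqrt\varepsilon$. They generate a finite partition of $D_i$. Let $E_i$ occupy the fraction $p$ of each cell. Then $g_i$ is orthogonal to these simple functions and $\|g_i\|^2<\varepsilon$, so $(\dagger)$ follows from Cauchy–Schwarz.

Put $E=\bigcup_iE_i$ and $g=\sum_ig_i=1_E-p1_D$. Both $\mu(E)$ and $\|g\|^2$ are less than $\varepsilon$. Let $A\supseteq E$ be open with $\mu(A)<\varepsilon$.

If $z\in D\setminus U$, then $D_i\cap zD_i=\varnothing$, so $\langle g_i,zg_i\rangle=0$. Since $D=D^{-1}$, the bound in $(\dagger)$ holds for all $i\ne j$. Thus
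$$|\langle g,zg\rangle|\le r^2\eta=p^2\varepsilon/2\qquad(z\in D\setminus U).$$

Now let $P$ be as in the statement. Suppose that $x_1,\dots,x_l\in W$, that each $x_uA$ misses $P$, and that $x_v\notin x_uU$ for $u<v$. Then $x_u^{-1}x_v\in D\setminus U$ for $u<v$. Also $x_u^{-1}P\subseteq D\setminus E$, so each function $x_ug$ equals $-p$ on $P$. Therefore
$$l^2p^2\varepsilon\le\Bigl\|\sum_{u=1}^l x_ug\Bigr\|^2\le l\varepsilon+l^2p^2\varepsilon/2,$$
and $l\le2/p^2\le k$. A maximal such sequence gives the required cover by the sets $x_uU$. ∎

*Proof of Theorem 5.* Choose compact sets $W_n$ such that every compact set lies in almost all of them. Let $k_n$ be given by Lemma 6 for $W_n$ and $\varepsilon=2^{-n}$. Choose strictly increasing integers $b_n\ge2^nk_n$.

Let $X$ be null-additive and let $(U_i)$ be given. Put $V_n=\bigcap_{i<b_{n+1}}U_i$, and take $A_n$ from Lemma 6 for $W_n$, $2^{-n}$ and $V_n$. Apply Lemma 2 to the null set $X\cdot\limsup_nA_n$. As in Section 2, each $x\in X$ lies in almost all of the sets
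$$Y_n=\{x\in W_n:xA_n\text{ misses some member of }\mathcal P_n\}.$$

For almost all $n$ we have $K\subseteq W_n$. For these $n$, Lemma 6 gives $Y_n\subseteq T_nV_n$ for some $T_n$ with $|T_n|\le2^nk_n\le b_n$. Put $F_i=T_n$ for $b_n\le i<b_{n+1}$, so that $|F_i|\le i$ and $Y_n\subseteq F_iU_i$. Put $F_i=\varnothing$ for the finitely many remaining $i$. Then each $x\in X$ lies in $F_iU_i$ for almost all $i$. ∎
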